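\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{On the length of reset words of random DFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the walks that start from all $n$ states of a random Deterministic Finite Automaton (DFA) and read the same word, which may be chosen after seeing the automaton. We show that, with high probability, every word of length $L\le n^{1/2-\eps}$ leaves these walks on at least $n^{1-\eps}/L$ distinct states. In particular, every reset word has length at least $n^{1/2-o(1)}$. The best lower bound previously known to us has order $n^{1/3}$. Together with the upper bound of Chapuy and Perarnau, our result shows that the reset threshold of a random DFA is $n^{1/2+o(1)}$, which is the exponent predicted by experiments.
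\end{abstract}
\maketitle

\section{Introduction}
A \emph{reset word} of an automaton sends all states to a single state, and the length of a shortest one is the \emph{reset threshold}. Its largest possible finite value is the subject of \v Cern\'y's conjecture \cite{Cer}; see \cite{Szy} for a recent survey. Its typical value has also been studied at length. Berlinkov \cite{Ber} proved that a random automaton has a reset word with high probability, and Nicaud \cite{Nic} found one of length $O(n\log^3n)$. Chapuy and Perarnau \cite{CP} reduced this to $O(\sqrt n\log n)$, and Martinsson \cite{Mar} to order $\sqrt{n\log n}$ in probability.

Much less is known in the other direction. Experiments have suggested exponents between $0.5$ and about $0.55$ \cite{ST,KKS}, with $2.5\sqrt{n-5}$ proposed in \cite{KKS} for the mean. To our knowledge, however, no lower bound beyond the elementary $\Omega(n^{1/3})$ has been proved (see the discussion in \cite{CP}). The difficulty is that there are exponentially many words, and that words with repetitions send the walks along the same edges many times.

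In this paper we prove that the exponent is $1/2$. More precisely, below the scale $\sqrt n$, no word of length $L$ compresses the set of states by a factor much larger than $L$.

Like Quattropani and Sau \cite{QS}, we study meetings of pairs of walks. They showed that two independent walks on a random DFA meet at rate about $1/n$. Their estimates come from \emph{annealed walks}, which generate the automaton as they move (a technique from \cite{BCS}). They separate the meetings caused by a single collision from those involving loops, and use the First Visit Time Lemma of Cooper and Frieze \cite{CF} to pass from short to long times. We show that the rate $1/n$ persists, up to a factor $n^{o(1)}$ and outside a small set of states, when both walks read a word chosen by an adversary. There is no Markov chain in this setting. We use an annealed \emph{restart lemma}: a walk that crosses a rarely used edge may be treated as if it had jumped to a uniform state. The more complex the word, the more rarely used the edge has to be. The main technical step is to show that a complex word itself forces the walks onto such edges.

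Section \ref{sec:model} contains the model and the results. In Section \ref{sec:tools} we set up the annealed estimates and state a recursive inequality, which is proved in Section \ref{sec:main}. The theorems are deduced in Section \ref{sec:proofs}.

\section{Model, main results, and motivations}\label{sec:model}
Let $V=\{1,\dots,n\}$ be the set of states and $\cC$ an alphabet of size $r$, where $2\le r\le n$ may depend on $n$. The elements of $V\times\cC$ are called \emph{edges}. A \emph{random DFA} is a uniformly random map $M:V\times \cC\to V$, and $M(e)$ is the \emph{head} of the edge $e$. We write $\xi\cdot w$ for the state reached from $\xi$ by reading the word $w$, and set
\[
\rank(w)=|\{\xi\cdot w:\xi\in V\}|,\qquad \rt(M)=\inf\{|w|:\rank(w)=1\}.
\]
An event holds \emph{w.h.p.} if its probability tends to one as $n\to\infty$.

\begin{theorem}\label{th:rank}
Fix $\eps>0$. W.h.p., every word $w$ with $1\le|w|\le n^{1/2-\eps}$ satisfies
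\[
\rank(w)\ge \frac{n^{1-\eps}}{|w|}.
\]
In particular, w.h.p., $\rt(M)>n^{1/2-\eps}$.
\end{theorem}

The main theorem of \cite{CP} states that $\rt(M)=O(\sqrt n\log n)$ w.h.p.\ when $r=2$. Combining the two results identifies the exponent.

\begin{theorem}\label{th:reset}
As $n\to\infty$, $\ \log\rt(M)/\log n\to1/2$ in probability.
\end{theorem}

\begin{remark}
In \cite{QS} the $r$ edges leaving a state are required to have distinct heads. For fixed $r$, this amounts to conditioning on an event whose probability is bounded away from zero. Both theorems therefore hold in that model too.
\end{remark}

\subsection{The barrier at $n^{1/3}$, and what remains open}
For a fixed word of length $L$, about $n/L^2$ annealed walks can be generated before they start to overlap substantially. This bounds the probability that the word is a reset word by $\exp(-cn/L^2)$. For fixed $r$, a union bound over the $r^L$ words then works up to $L\asymp n^{1/3}$. One cannot expect a much better estimate for all words: if the letter $\mathsf a$ acts as a rooted tree of height at most $L/2$, then every word containing $\mathsf a^{L/2}$ is a reset word. We therefore cut a word into pieces that are shorter or simpler, and charge each piece only for its own complexity.

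Our argument loses a factor $n^{o(1)}$, and we do not determine the finer asymptotics of $\rt(M)$.

\section{Annealed walks and the restart lemma}\label{sec:tools}
Fix $\alpha\in(0,1/20)$. Throughout, $n$ is large, and $C$ denotes constants depending only on $\alpha$. Set
\[
\kappa=\lceil\sqrt n\,\rceil,\qquad B=\lceil n^{\alpha^2/4}\rceil .
\]
For $w=w_1\cdots w_L$, write $w(a,b]=w_{a+1}\cdots w_b$; such words are the \emph{factors} of $w$. A \emph{walk following $w$} on $[a,b]\subseteq[0,L]$ is a sequence $(y_t)_{a\le t\le b}$ with $y_t=y_{t-1}\cdot w_t$. At \emph{step} $t\in(a,b]$ it \emph{uses} the edge $(y_{t-1},w_t)$.

\subsection{Complexity of a word}
Let $d_s(w)$ be the number of distinct factors of $w$ of length $s$, and let
\[
\delta(w)=\max_{s\ge1}\,d_s(w)/s
\]
be the \emph{substring complexity} of \cite{RRRS,KNP}. It does not increase on passing to a factor, and
\begin{equation}\label{eq:subadd}
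\delta(uv)\le\delta(u)+\delta(v)+1.
\end{equation}
Moreover, $1\le\delta(w)\le|w|$ if $w$ is nonempty. The next lemma follows from \cite{RRRS}; a proof is included in Appendix \ref{app}.

\begin{lemma}\label{lem:words}
For $z\ge1$, at most $\exp(Cz\log^2n)$ words satisfy $|w|\le n$ and $\delta(w)\le z$.
\end{lemma}

Whenever a word $w$ is under discussion, we write
\[
z=z(w)=\lceil\max\{\delta(w),n^{2\alpha}\}\rceil,\qquad m=m(w)=2\lceil z\log^5n\rceil .
\]

\subsection{Unions of paths}
Consider the graph formed by a family of paths in $M$. Call a vertex \emph{special} if it is an endpoint of one of the paths, or if its in-degree or out-degree in this graph differs from one. The special vertices cut the graph into edge-disjoint paths, called \emph{segments}. Each path of the family is a concatenation of entire segments.

\begin{lemma}\label{lem:segments}
W.h.p., the following holds for all words $w$ with $|w|\le n$, all $\ell\ge1$, and all $N$ with $m\le N\le n^{1-\alpha}/\ell^2$. Any family of at most $N$ paths, each reading a factor of $w$ of length at most $\ell$, has at most $CN$ segments.
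\end{lemma}
\begin{proof}
We may take $N$ to be an integer. Fix the word, the factors and the starting states, and generate the paths one after the other. A \emph{collision} is a newly revealed edge whose head is a starting state or has already been visited. For an integer $c\ge6$, the probability of at least $cN$ collisions is at most
\[
\binom{N\ell}{cN}\Big(\frac{2N\ell}{n}\Big)^{cN}\le\Big(\frac{N\ell^2}{n}\Big)^{cN}\le n^{-\alpha cN}.
\]
Given $\ell$ and $N$, there are at most $n^{CN}$ choices of the data, by Lemma \ref{lem:words}. So, for $c$ large, w.h.p.\ every family has fewer than $cN$ collisions.

In that case the number of edges exceeds the number of vertices by at most $cN$. At most $N$ vertices have in-degree zero, so $\sum_\xi(\deg^-(\xi)-1)_+\le(c+1)N$. The same holds for out-degrees. Hence at most $CN$ edges leave special vertices, and each segment begins with such an edge.
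\end{proof}

\subsection{The restart lemma}
A \emph{partial DFA} $\Gamma$ is a map from a subset of the edges to $V$. A \emph{scheme} consists of the following deterministic data.
\begin{itemize}
\item A set $I$ of at most $n^3$ \emph{indices}, with weights $\omega_i\ge0$. Its \emph{weight} is $\Omega=\max\{1,\sum_i\omega_i\}$.
\item For each index, $p\in\{1,2\}$ triples $(\xi,u,\mathsf a)$ made of a state, a word and a letter. In $M$, such a triple determines the edge $(\xi\cdot u,\mathsf a)$, called a \emph{mark}. The path reading $u$ from $\xi$ is its \emph{access path}.
\item For each sequence $(i_1,\dots,i_k)$ of indices and each partial DFA $\Gamma$, \emph{lists} $\cL_1,\dots,\cL_k\subseteq V^p$.
\end{itemize}
Given a sequence $(i_1,\dots,i_k)$, let $\Gamma$ be $M$ with all the marks of the sequence deleted, and take the lists associated with $\Gamma$. The sequence is \emph{valid} if:
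\begin{itemize}
\item[(V1)] its marks are distinct, and no access path uses a mark;
\item[(V2)] for all but at most $k/\log n$ values of $j$, we have $|\cL_j|\le\omega_{i_j}n^p$, and the heads of the marks of $i_j$ form an element of $\cL_j$.
\end{itemize}

\begin{lemma}[Restart lemma]\label{lem:restart}
Suppose that at most $n^{50B}$ schemes are attached to each word $w$ with $|w|\le n$. W.h.p., for every such word and scheme and every $k\ge z(w)\log^3n$, there are at most $(100\,\Omega)^k$ valid sequences of length $k$.
\end{lemma}
\begin{proof}
Fix a sequence. If $M$ satisfies (V1), then so does every DFA obtained from $M$ by changing the heads of the marks, and it has the same marks and the same $\Gamma$. Thus, given (V1) and $\Gamma$, these heads are independent and uniform. Summing over the sequences and over the exceptional positions in (V2), the expected number of valid sequences is at most
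\[
2^k|I|^{k/\log n}\Omega^k\le(2e^3\Omega)^k\le(50\,\Omega)^k .
\]
By Markov's inequality the bound fails with probability at most $2^{-k}$. Since $z\ge B$, Lemma \ref{lem:words} allows a union bound over $k$, the schemes and the words.
\end{proof}

Every scheme used below is of one of a fixed number of kinds, and is specified by $w$ and at most $10B$ integers in $[0,n^2]$. We apply Lemma \ref{lem:restart} to all possible values of these integers, so that they may later be chosen depending on $M$. \emph{From now on, $M$ is a fixed DFA satisfying the conclusions of Lemmas \ref{lem:segments} and \ref{lem:restart}.}

We use the restart lemma through sampling. A \emph{population} is a finite set of items, each with a set of edges, its \emph{support}, and with one or two distinguished edges of the support, its \emph{keys}. A sequence of items is \emph{free} if no key of one term lies in the support of another. A population is \emph{dispersed} if, for two independent uniform items, a key of the first lies in the support of the second with probability at most $1/(8m)$.

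\begin{corollary}\label{cor:sample}
Draw $m$ independent uniform items from a dispersed population $\cQ$. Suppose that each item is assigned an index of a scheme of weight $\Omega$, each index being assigned to at most $D$ items.
\begin{itemize}
\item[(a)] With probability at least $1/2$, the sample has a free subsequence of length $m/2$.
\item[(b)] For $z\log^3n\le k\le m$, the sample has a subsequence of length $k$ whose indices form a valid sequence with probability at most $\big(100\,e\,mD\Omega/(k|\cQ|)\big)^k$.
\item[(c)] If the indices of every free sequence form a valid sequence, then $|\cQ|\le1000\,D\Omega$.
\end{itemize}
\end{corollary}
\begin{proof}
The expected number of terms involved in a violation of freeness is at most $m/4$, which gives (a). The probability in (b) is at most $\binom mk(100\,\Omega)^k(D/|\cQ|)^k$. Part (c) follows from (a) and (b) with $k=m/2$.
\end{proof}

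One kind of scheme will be used twice. Let $\mathcal J$ be a set of pairs of steps $t'<t$. The \emph{return scheme} has indices $(\xi,t',t)\in V\times\mathcal J$, each with weight $1/n$, mark $(\xi\cdot w(t',t-1],w_t)$ and list $\{\xi\}$. Its weight is $\max\{1,|\mathcal J|\}$. Suppose that a walk uses an edge $e$ at steps $t'$ and $t$, and not in between. Then the index $(M(e),t',t)$ has mark $e$, its access path avoids $e$, and the head of $e$ is in its list.

\subsection{A recursive inequality}
The \emph{fibre} of a state $\xi$ under $w$ is $F_w(\xi)=\{\xi':\xi'\cdot w=\xi\cdot w\}$. Our main object is the truncated number of pairs of states that meet,
\[
\Phi(w)=\sum_{\xi\in V}\min\{|F_w(\xi)|,\kappa\}.
\]
We also have to count meetings of a walk with a time-shifted copy of itself. Let $L=|w|$, and let $x$ and $y$ follow $w$ on $[0,L]$ and $[a,L]$, respectively, with $x_L=y_L$. Their \emph{meeting time} $T$ is the first $t\ge a$ with $x_t=y_t$. We call $y$ an \emph{echo} of $x$ if either
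\begin{itemize}
\item[(E1)] $a\ge1$ and $y_a=x_0$; or
\item[(E2)] $a=0$ and $y_0=x_b$ for some $1\le b\le T$.
\end{itemize}
Let $A(w)$ be the set of states $x_0$ whose walk has an echo, and put
\[
\Psi(w)=\Phi(w)/\kappa+|A(w)|.
\]

Deleting from $w$ the letters at some steps, called \emph{cuts}, leaves \emph{pieces} $v_0,\dots,v_P$, which may be empty. The cuts are \emph{admissible} if $1\le P\le2B$ and
\begin{equation}\label{eq:adm}
|v_i|\,\delta(v_i)\le\frac3B\,|w|\,\delta(w)\qquad\text{for all } i.
\end{equation}
Lemma \ref{lem:cuts} below shows that admissible cuts exist. Let $\Psi^*(w)$ be the maximum of $\sum_i\Psi(v_i)$ over all admissible sets of cuts.

\begin{proposition}\label{prop:rec}
Every word $w$ of length $1\le L\le n^{1/2-4\alpha}$ satisfies
\[
\Psi(w)\le \big(\Psi^*(w)+n^{4\alpha}L\kappa\big)\log^3n .
\]
\end{proposition}

\section{Meetings under an arbitrary word. Proof of Proposition \ref{prop:rec}}\label{sec:main}
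Throughout this section, $w$ is a word of length $1\le L\le n^{1/2-4\alpha}$, and
\[
W=\Psi^*(w)+n^{4\alpha}L\kappa .
\]

\subsection{Organization of the proof}
To apply Corollary \ref{cor:sample} to a population of walks, their keys must avoid the edges used by more than a fraction of order $1/m$ of the population. There are only $O(mL)$ such edges. In Section \ref{sec:escape} we show that walks reading a complex factor cannot stay in any set of this size. In Section \ref{sec:cuts} we use this to choose the cuts. In Section \ref{sec:couples} we restart each pair of walks at the last cut before they meet. This bounds the meetings under $w$ by those under its pieces.

\subsection{Leaving a small set of edges}\label{sec:escape}
Consider a family of walks following $w$, possibly with repetitions and on different intervals. It has \emph{multiplicity at most $\mu$}, where $\mu\ge1$, if at each step each edge is used by at most $\mu$ of its members.

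\begin{lemma}\label{lem:escape}
Consider $Q$ walks following $w$, with multiplicity at most $\mu$, and a set $H$ of at most $zLn^\alpha$ edges. Let $g=w(a,b]$ satisfy $\delta(g)\ge z/B^2$. Then there is a step $t\in(a,b]$ at which at most
\begin{equation}\label{eq:light}
Q/B^2+\mu Ln^{3\alpha}
\end{equation}
of the walks use an edge of $H$.
\end{lemma}
\begin{proof}
\emph{Choice of a scale.} Choose $s$ maximizing $d_s(g)/s^{1-\alpha}$, and let $\varphi=d_s(g)/s$. Since $d_s(g)\le L$,
\begin{equation}\label{eq:scale}
\varphi\ge\delta(g)L^{-\alpha}\ge zn^{-\alpha}\ge n^\alpha,\qquad s\le Ln^\alpha/z .
\end{equation}
Let $\tau\subseteq(a,b]$ be the set of steps at which the first occurrence in $g$ of a factor of length $s$ ends. Thus $|\tau|=\varphi s$.

Put $\ell=s\lceil n^\alpha\rceil$. Divide $(a,b]$ into consecutive intervals of $\ell$ steps, the last possibly shorter, and let $J$ be the number of these intervals that meet $\tau$. Take one that meets $\tau$ and is not among the first two or the last two. Every factor of length $3\ell$ ending in the next interval contains a first occurrence, so it is itself a first occurrence in $g$. Therefore
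\[
(J-4)\ell\le d_{3\ell}(g)\le d_s(g)(3\ell/s)^{1-\alpha},
\]
and by \eqref{eq:scale},
\begin{equation}\label{eq:J}
J\le4+3\varphi n^{-\alpha^2}\le7\varphi n^{-\alpha^2}.
\end{equation}

A \emph{strand} is the restriction of one of the walks to one of these $J$ intervals, so there are at most $QJ$ strands. A \emph{visit} is a strand together with one of its steps $t\in\tau$. It is a \emph{repeat} if the strand has used the same edge at an earlier step. Otherwise, its \emph{level} is the number of strands that use this edge at a step earlier than $t$. Set
\[
\theta_0=\max\{\mu,\ QJ\ell^2/n^{1-\alpha}\},\qquad\theta_1=QJ/m .
\]
We bound the number of visits to $H$ by considering four classes.

\emph{Repeats.} Fix $t\in\tau$. Consider the population of the edges at which a repeat occurs at step $t$. Each such edge is its own key. As its support, take the edges used by one repeating strand from its previous use of that edge up to step $t$; there are at most $\ell$ of them. If the population had at least $8m\ell$ items, it would be dispersed. Corollary \ref{cor:sample}(c), applied with $D=1$ to the return scheme with the pairs $(t',t)$, $t-\ell\le t'<t$, would then bound its size by $1000\,\ell$, a contradiction. So there are at most $8m\ell\mu|\tau|$ repeats.

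\emph{Levels above $\theta_1$.} At most $m\ell$ edges are used by more than $\theta_1$ strands. So there are at most $m\ell\mu|\tau|$ visits in this class.

\emph{Levels at most $\theta_0$.} Fix an edge, and consider the last step at which it receives a visit of this class. There are at most $\mu$ such visits at that step, and at most $\theta_0$ before it. So $H$ receives at most $2\theta_0|H|$ visits of this class.

\emph{Intermediate levels.} We use the sampling method of Clarkson and Shor \cite{CS}. Let $\theta_0\le\theta\le\theta_1$, and let $Y$ be the number of visits with level in $(\theta,2\theta]$. Keep each strand independently with probability $\pi=1/(2\theta)$. The number $N=QJ/\theta$ lies in the range of Lemma \ref{lem:segments}, and more than $N$ strands are kept with probability at most $e^{-N/6}$. There are never more than $n^2$ segments, so the kept strands have at most $CN$ segments in expectation.

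Call one of the $Y$ visits \emph{second} if the following three conditions hold: its strand is kept; exactly one of the strands counted by its level is kept; and no other strand that first uses the edge at the same step is kept. Since $\mu\le\theta$, this has probability at least
\[
\pi\cdot\theta\pi\cdot(1-\pi)^{3\theta}\ge\pi/16 .
\]
We claim that a segment carries at most $s$ second visits. Kept strands traverse segments entirely, so they reach all the edges of a segment for the first time in the same order. Hence the second visits on a segment all belong to a single traversal of it, and this traversal is strictly later than another one. The two traversals read the same word. From the $s$-th edge of the segment onwards, the last $s$ letters read in the later traversal have therefore occurred earlier in $g$. These steps are not in $\tau$, which proves the claim.

It follows that $\pi Y/16\le CNs$. By \eqref{eq:J}, this gives $Y\le CQJs\le CQ|\tau|n^{-\alpha^2}$. Since $\theta_1\le n\theta_0$, at most $C\log n$ values of $\theta$ cover all intermediate levels.

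\emph{Conclusion.} Averaged over $t\in\tau$, the number of walks that use $H$ at step $t$ is at most
\[
9m\ell\mu+\frac{2\mu|H|}{\varphi s}+\frac{2QJ\ell^2|H|}{n^{1-\alpha}\varphi s}+CQn^{-\alpha^2}\log n .
\]
By \eqref{eq:scale}, the first two terms are at most $C\mu Ln^{2\alpha}\log^5n$. Using also $J\le\varphi$, the third is at most $CQL^2n^{5\alpha-1}\le CQn^{-3\alpha}$. The sum is thus bounded by \eqref{eq:light}.
\end{proof}

\subsection{Choosing the cuts}\label{sec:cuts}
\begin{lemma}\label{lem:cuts}
For walks and a set $H$ as in Lemma \ref{lem:escape}, there are admissible cuts such that, at each of them, the number of walks using an edge of $H$ is at most \eqref{eq:light}.
\end{lemma}
\begin{proof}
Divide $w$ into at most $B$ blocks of length at most $\lceil L/B\rceil$.

If $\delta(w)\le n^{2\alpha}$, cut at the last step of each block. The pieces have length at most $L/B$, so \eqref{eq:adm} holds. If $|H|\le Ln^{3\alpha}$, the bound \eqref{eq:light} holds at every step. In general $|H|\le zLn^{\alpha}\le 2Ln^{3\alpha}$, so it holds with $2\mu$ in place of $\mu$. We read \eqref{eq:light} with this factor $2$ in the present lemma.

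Suppose that $\delta(w)>n^{2\alpha}$. In each block of complexity at least $z/B^2$, consider the shortest prefix and the shortest suffix of complexity at least $z/B^2$. Place in each of them a cut given by Lemma \ref{lem:escape}. By \eqref{eq:subadd}, there is at least one such block.

A piece contained in one block has length at most $2L/B$. Any other piece meets each block in a prefix or a suffix without cuts, which has complexity below $z/B^2$. By \eqref{eq:subadd}, such a piece has complexity at most $z/B+B\le3\delta(w)/B$. In both cases \eqref{eq:adm} holds.
\end{proof}

\subsection{Counting the meetings}\label{sec:couples}
A \emph{couple} is a pair $(x,y)$ of walks following $w$, on $[0,L]$ and on some $[a,L]$, with $x_L=y_L$ and meeting time $T\ge1$. We define two families of couples.

For the first, run the $n$ walks that follow $w$ on $[0,L]$. At each time, as long as some state holds at least $\kappa$ active walks, put $\kappa$ of them in a group and declare them inactive. At the end, the walks that are still active at each state form one more group. Let $\cQ_1$ consist of the ordered pairs of distinct walks in a common group. A fibre of $w$ is a union of groups of size $\kappa$ and at most one smaller group, so
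\begin{equation}\label{eq:Q1}
\Phi(w)\le2\sum_{\text{groups }G}|G|^2=2(|\cQ_1|+n).
\end{equation}

For the second, choose one echo $y$ for each walk $x$ with $x_0\in A(w)$ and $|F_w(x_0)|\le\kappa$. Let $\cQ_2$ consist of these couples $(x,y)$. Then
\begin{equation}\label{eq:Q2}
|A(w)|\le|\cQ_2|+\Phi(w)/\kappa .
\end{equation}

Let $(\cQ,D)$ be either $(\cQ_1,\kappa)$ or $(\cQ_2,1)$. In both cases:
\begin{itemize}
\item[(P1)] each state equals $x_0$ for at most $D$ couples;
\item[(P2)] the $2|\cQ|$ walks of the couples, each stopped at the meeting time of its couple, have multiplicity at most $2D\kappa$.
\end{itemize}
For $\cQ_1$, (P2) holds because both walks are active before they meet. For $\cQ_2$, it holds because walks that use the same edge at the same step end at the same state.

\begin{lemma}\label{lem:couples}
In both cases, $|\cQ|\le DW\log^2n$.
\end{lemma}
\begin{proof}
Suppose that $|\cQ|>DW\log^2n$. The support of a couple is the set of edges used by its two walks up to time $L$. Let $H$ be the set of edges that lie in more than $|\cQ|/(1000m)$ supports. Then $|H|\le2000mL\le zLn^\alpha$. Choose cuts by applying Lemma \ref{lem:cuts} to $H$ and the stopped walks in (P2), and let $v_0,\dots,v_P$ be the pieces.

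For a partial DFA $\Gamma\subseteq M$, define fibres $F^\Gamma_v(\xi)$ and sets $A^\Gamma(v)$ as before, but using only walks that stay in $\Gamma$. They are subsets of $F_v(\xi)$ and $A(v)$. In particular,
\begin{equation}\label{eq:big}
K^\Gamma(v)=\{\xi:|F^\Gamma_v(\xi)|>\kappa\}\quad\text{satisfies}\quad|K^\Gamma(v)|\le\Phi(v)/\kappa .
\end{equation}

\emph{Step 1: early meetings and frequently used edges.} Discard the couples that meet before the first cut. There are at most $\Phi(v_0)$ of them in $\cQ_1$, and at most $|A(v_0)|$ in $\cQ_2$. In both cases this is at most $DW$.

For any other couple, let $\sigma$ be the last cut with $\sigma\le T$, and let $v=w(\sigma,\sigma']$ be the piece following it. Thus $\sigma\le T\le\sigma'$. The keys of the couple are the edge $e$ used by $x$ at step $\sigma$ and, if $a<\sigma$, the edge $f$ used by $y$ at step $\sigma$. They are distinct, because $T\ge\sigma$.

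Discard the couples with a key in $H$. By Lemma \ref{lem:cuts}, their number is at most
\[
2B\big(2|\cQ|/B^2+4D\kappa Ln^{3\alpha}\big)=o(|\cQ|).
\]
By the definition of $H$, any set of at least $|\cQ|/10$ remaining couples is dispersed.

\emph{Step 2: returns.} Discard the couples in which $x$ uses $e$, or $y$ uses $f$, at a step other than $\sigma$. To count them, take the return scheme whose pairs consist of a cut and one other step. Its weight is at most $2BL$. Assign to each such couple the index given by step $\sigma$ and a neighbouring use of that key by the same walk, and record in the index which of the two steps is $\sigma$. The index determines the edge used at step $\sigma$, so by (P2) it is assigned to at most $2D\kappa$ couples. Free sequences give valid sequences. Since $4000BDL\kappa<|\cQ|/10$, Corollary \ref{cor:sample}(c) shows that fewer than $|\cQ|/10$ couples are discarded.

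\emph{Step 3: tangled couples.} Call a remaining couple \emph{tangled} if $y$ uses $e$ after step $\sigma$, or $a\ge\sigma$, or $x$ uses $f$. Let $\Gamma\subseteq M$ contain every edge of its support except possibly $e$. Computing in $\Gamma$, and omitting undefined elements, put
\[
Z=\{x_0\cdot w(t,\sigma']:\sigma\le t\le\sigma'\}\cup\{x_t\cdot v:0\le t<\sigma\}.
\]
Thus $|Z|\le2L$. We claim that
\begin{equation}\label{eq:tangled}
x_\sigma\in A^\Gamma(v)\qquad\text{or}\qquad x_\sigma\cdot v\in Z .
\end{equation}
By Step 2, $x$ uses $e$ only at step $\sigma$. There are four cases.
\begin{itemize}
\item Suppose that $y$ uses $e$ after step $\sigma$, and let $t$ be its last use. Then $t\le T$, since the walks agree from time $T$ on. As $y_t=x_\sigma$, the part of $y$ on $[t,\sigma']$ is an echo of type (E1) for the word $v$, and it avoids $e$.
\end{itemize}
In the other three cases we may assume that $y$ avoids $e$ after step $\sigma$.
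\begin{itemize}
\item If $a\ge\sigma$, then $y_a=x_0$, so $x_\sigma\cdot v=x_0\cdot w(a,\sigma']\in Z$.
\item If $x$ uses $f$ at a step $t<\sigma$, then $y_\sigma=x_t$, so $x_\sigma\cdot v=x_t\cdot v\in Z$.
\item If $x$ uses $f$ at a step $t>\sigma$, then $t\le T$, since $y$ uses $f$ only once. As $y_\sigma=x_t$, the part of $y$ on $[\sigma,\sigma']$ is an echo of type (E2) for $v$.
\end{itemize}
This proves \eqref{eq:tangled}.

Now take the scheme with indices $(x_0,\sigma)$, mark $e=(x_0\cdot w(0,\sigma-1],w_\sigma)$, and list
\[
A^\Gamma(v)\ \cup\ K^\Gamma(v)\ \cup\ \{\xi:\ \xi\cdot v\in Z\text{ in }\Gamma\}.
\]
By \eqref{eq:big}, the list has at most $\lceil\Psi(v)\rceil+2L\kappa$ elements, and we take this number divided by $n$ as the weight of the index. The scheme then has weight at most $W$. Free sequences of tangled couples give valid sequences, by \eqref{eq:tangled}. By (P1) and Corollary \ref{cor:sample}(c), there are fewer than $|\cQ|/10$ tangled couples.

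Discard them. If $\cQ=\cQ_1$, discard also their reversals $(y,x)$; note that Steps 1 and 2 treat a couple and its reversal alike.

\emph{Step 4: the remaining meetings.} The set $\cQ'$ of remaining couples has size at least $|\cQ|/2$, so it is dispersed. For each of its couples, $a<\sigma$, the walk $x$ never uses $f$, and neither walk uses a key after step $\sigma$. If $\cQ=\cQ_1$, then in addition $y$ never uses $e$.

Draw $m$ independent uniform couples from $\cQ'$. By Corollary \ref{cor:sample}(a), the sample has a free subsequence of length $m/2$ with probability at least $1/2$. Given such a subsequence, let $\Gamma'$ be $M$ with all its keys deleted. Each of its couples satisfies
\begin{equation}\label{eq:same}
y_\sigma\in F_v^{\Gamma'}(x_\sigma).
\end{equation}
Call the couple \emph{crowded} if $x_\sigma\in K^{\Gamma'}(v)$. We show that each of the following two events has probability $o(1)$, which is a contradiction.

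\emph{(i) Some free subsequence of length $m/2$ has more than $m/(2\log n)$ crowded couples.} Take the scheme with indices $(x_0,\sigma)$, mark $e$, list $K^\Gamma(v)$ and weights $\Phi(v)/(\kappa n)$. Its weight is at most $W$. Any $k=\lceil m/(2\log n)\rceil$ of the crowded couples give a valid sequence, because deleting only their marks leaves a partial DFA $\Gamma\supseteq\Gamma'$. By (P1) and Corollary \ref{cor:sample}(b), the event has probability at most
\[
\big(CDW\log n/|\cQ|\big)^k=o(1).
\]

\emph{(ii) Some free subsequence of length $m/2$ has at most $m/(2\log n)$ crowded couples.} We exhibit a scheme of weight at most $DW$, with distinct indices for distinct couples, in which this subsequence is valid. The crowded couples will be the exceptions allowed in (V2).

For $\cQ_1$, use the indices $(x_0,y_0,\sigma)$ and the two marks $e$ and $f$, so that $\Gamma=\Gamma'$. The list consists of the pairs $(\xi,\xi')$ with $\xi'\in F_v^\Gamma(\xi)$ and $|F_v^\Gamma(\xi)|\le\kappa$. It has at most $\Phi(v)$ elements, and the index is given weight $\Phi(v)/n^2$. The scheme has weight at most $\sum_i\Phi(v_i)\le\kappa W$.

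For $\cQ_2$, an index consists of $x_0$, $\sigma$, the type of the echo, and its parameter $a$ or $b$. There are at most $4BLn$ indices. The only mark is $f$. Its access path is the part of $y$ before step $\sigma$, preceded in case (E2) by the first $b$ steps of $x$, and this path avoids $f$. The walks $x$ of the subsequence lie entirely in $\Gamma$. Hence $\Gamma$ and the sequence of indices determine the edges $e$, the states $x_\sigma$, and the partial DFA $\Gamma'$. We may therefore take $F_v^{\Gamma'}(x_\sigma)$ as the list, and $\kappa/n$ as the weight of the index. The scheme has weight at most $4BL\kappa\le W$.

In both cases the subsequence is valid by \eqref{eq:same}. By Corollary \ref{cor:sample}(b), the event has probability at most $(CDW/|\cQ|)^{m/2}=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
By \eqref{eq:Q1} and Lemma \ref{lem:couples}, $\Phi(w)/\kappa\le3W\log^2n$. By \eqref{eq:Q2} and the same lemma, $|A(w)|\le4W\log^2n$. Hence $\Psi(w)\le W\log^3n$.
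\end{proof}

\section{Proofs of main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{th:rank}}
We may assume that $\eps<1/4$. Take $\alpha=\eps/5$, and work on the event that the conclusions of Lemmas \ref{lem:segments} and \ref{lem:restart} hold. We claim that, for every integer $h\ge0$, every word with $|w|\le n^{1/2-4\alpha}$ and $|w|\delta(w)<(B/3)^h$ satisfies
\begin{equation}\label{eq:ind}
\Psi(w)\le(2\log^3n)^h\,n^{4\alpha}(|w|+1)\kappa .
\end{equation}
The empty word has $\Psi=n/\kappa\le\kappa$, and this settles $h=0$. For the inductive step, \eqref{eq:adm} shows that the claim for $h-1$ applies to the pieces left by any admissible cuts. Since $\sum_i(|v_i|+1)=|w|+1$, Proposition \ref{prop:rec} gives \eqref{eq:ind}.

We always have $|w|\delta(w)\le|w|^2\le n$, so the constant $h=\lceil5/\alpha^2\rceil$ covers all these words. Consequently, for $1\le|w|\le n^{1/2-\eps}$ and $n$ large,
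\[
\Phi(w)\le\kappa\Psi(w)\le\tfrac14\,n^{1+\eps}|w|\le\tfrac14\,n\kappa .
\]
So at least $n/2$ states lie in fibres of size at most $\kappa$, and the squared sizes of these fibres sum to at most $\Phi(w)$. By the Cauchy--Schwarz inequality,
\[
\rank(w)\ge\frac{(n/2)^2}{\Phi(w)}\ge\frac{n^{1-\eps}}{|w|}.
\]
The right-hand side is at least $\sqrt n$, so $w$ is not a reset word. \qed

\subsection{Proof of Theorem \ref{th:reset}}
By Theorem \ref{th:rank}, for every $\eps>0$, w.h.p.\ $\rt(M)>n^{1/2-\eps}$. The restriction of $M$ to two letters is a random DFA with $r=2$. By \cite{CP}, it has w.h.p.\ a reset word of length $O(\sqrt n\log n)$, and this word also resets $M$. \qed

\appendix
\section{Proof of Lemma \ref{lem:words}}\label{app}
Parse $w$ from left to right in the manner of Lempel and Ziv. Each phrase is the shortest prefix of the remaining word that has no occurrence starting earlier in $w$; the last phrase may be incomplete. A phrase is determined by the preceding text together with an earlier position, a length and a final letter. This leaves at most $n^3$ possibilities per phrase.

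Let $s$ be a power of two, and consider the complete phrases with length in $(s/2,s]$. If the position $t$ lies in such a phrase and $s\le t\le|w|-s$, then $w(t-s,t+s]$ contains the phrase, and so is a first occurrence. These phrases therefore cover at most $d_{2s}(w)+2s\le2s(z+1)$ positions, and there are at most $4(z+1)$ of them. Summing over $s$, the word has at most $Cz\log n$ phrases. The lemma follows. \qed

\end{document}
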